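\documentclass[10pt]{article}

\usepackage{amsmath, amsfonts, amssymb, amsthm}

\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dy}{\,\mathrm{d}y}
\newcommand{\dz}{\,\mathrm{d}z}
\newcommand{\ds}{\,\mathrm{d}s}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\T}{\mathcal{T}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short construction of fat-tailed self-similar solutions for
Smoluchowski's coagulation equation with singular kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Niethammer, Throm and Vel\'azquez that
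Smoluchowski's coagulation equation has self-similar solutions with fat tails when
the kernel is homogeneous and comparable to $x^{-a}y^{b}+x^{b}y^{-a}$, with $a>0$
and $b<1$. The kernel need only be continuous, and its lower bound can be weakened
to $K(1,1)>0$.

We integrate the profile equation from infinity, truncate it at an explicit barrier
and apply Schauder's theorem once. A differential inequality of Riccati type then
shows that the fixed point solves the original equation. No regularized kernel,
evolution equation or dual problem is needed.
\end{abstract}

\section{Introduction}

\subsection{Smoluchowski's equation and self-similarity}

Consider clusters that merge in pairs, at a rate $K(\xi,\eta)$ depending on their
masses. In Smoluchowski's model \cite{Smo16} the mass distribution $f(\xi,t)$ obeys
\begin{equation}\label{eq:smol}
 \partial_t f(\xi,t)=\frac12\int_0^{\xi}K(\xi-\eta,\eta)f(\xi-\eta,t)f(\eta,t)\,\dd\eta
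 -f(\xi,t)\int_0^{\infty}K(\xi,\eta)f(\eta,t)\,\dd\eta .
\end{equation}
The survey \cite{Ald99} describes the background and the applications.

For homogeneous $K$, self-similar solutions are expected to govern \eqref{eq:smol}
at large times. Menon and Pego \cite{MP04} confirmed this for the kernels $2$, $x+y$
and $xy$, where profiles with algebraic decay, or fat tails, occur alongside a
rapidly decaying one. For broad classes of other kernels, profiles of finite mass
were constructed in \cite{EMR05,FL05}. Niethammer and Vel\'azquez obtained
fat-tailed profiles for the diagonal kernel \cite{NV11a} and for kernels
$K\le C(x^{\gamma}+y^{\gamma})$ with $0\le\gamma<1$ \cite{NV13}. Singular kernels,
among them the Brownian kernel $(x^{1/3}+y^{1/3})(x^{-1/3}+y^{-1/3})$, were treated
by Niethammer, Throm and Vel\'azquez \cite{NTV16}. Their proof is the only earlier
one we know of, and our aim is to replace it by a short argument.

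Let $K$ have homogeneity $\gamma$, let $\rho>\gamma$ and put $\beta=1/(\rho-\gamma)$.
Insert the ansatz $f(\xi,t)=\beta t^{-(1+\rho)\beta}g(\xi/t^{\beta})$ into
\eqref{eq:smol}. For the mass density $h(x)=xg(x)$ this gives
\begin{equation}\label{eq:profile}
 \partial_x I[h]=\partial_x(xh)+(\rho-1)h,\qquad
 I[h](x):=\iint_{0<y\le x<y+z}\frac{K(y,z)}{z}\,h(\dd y)\,h(\dd z).
\end{equation}
The quantity $I[h](x)$ is the flux of mass through the size $x$. It is defined, with
values in $[0,\infty]$, for every non-negative Radon measure $h$ on $(0,\infty)$. We
identify an absolutely continuous measure with its density. As in \cite{NTV16}, $h$
solves \eqref{eq:profile} in the sense of distributions if $h$ and $I[h]$ have
finite mass on bounded subsets of $[0,\infty)$ and
\begin{equation}\label{eq:weak}
 \int_0^{\infty}\varphi'\,I[h]\dx=\int_0^{\infty}\bigl(x\varphi'+(1-\rho)\varphi\bigr)\,h(\dd x)
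 \qquad\text{for all }\varphi\in C_c^{\infty}([0,\infty)).
\end{equation}

\subsection{Assumptions on the kernel and main result}

Fix $a>0$ and $b<1$, and set $\gamma=b-a$. The kernel
$K\colon(0,\infty)^2\to[0,\infty)$ is taken to be continuous and symmetric, with
\begin{equation}\label{eq:hom}
 K(\lambda x,\lambda y)=\lambda^{\gamma}K(x,y)\quad\text{for all }\lambda,x,y>0,
 \qquad K(1,1)>0,
\end{equation}
and
\begin{equation}\label{eq:upper}
 K(x,y)\le C_2\bigl(x^{-a}y^{b}+x^{b}y^{-a}\bigr)\quad\text{for all }x,y>0 .
\end{equation}

\begin{theorem}\label{T.main}
Let $K$ be as above and let $\rho\in(\max\{b,0\},1)$. Then \eqref{eq:profile} has a
non-negative distributional solution $h\in L^1_{\mathrm{loc}}([0,\infty))$ for which
$R^{\rho-1}\int_0^Rh\dx$ is non-decreasing in $R$ and tends to $1$ as $R\to\infty$.
In particular,
\[
 \int_0^Rh\dx\le R^{1-\rho}\qquad\text{for all }R>0,
\]
and for every $\delta>0$ there is $R_{\delta}>0$ such that
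\[
 \int_0^Rh\dx\ge(1-\delta)R^{1-\rho}\qquad\text{for all }R\ge R_{\delta}.
\]
\end{theorem}

\begin{remark}
This contains Theorem~1.1 of \cite{NTV16}. There $K$ is also required to be $C^1$,
to satisfy a bound on its derivative, and to satisfy
\begin{equation}\label{eq:lower}
 K(x,y)\ge C_1\bigl(x^{-a}y^{b}+x^{b}y^{-a}\bigr)\qquad\text{with }C_1>0,
\end{equation}
which implies $K(1,1)>0$. Under \eqref{eq:lower} our solution is moreover continuous
and $h(x)\sim(1-\rho)x^{-\rho}$ as $x\to\infty$. This supplement is proved in the
appendix and is not used for Theorem~\ref{T.main}.
\end{remark}

\subsection{Strategy of the proof}

The construction in \cite{NTV16} regularizes the kernel twice and finds stationary
points of an evolution semigroup. Most of the work goes into the lower bound on
$\int_0^Rh\dx$, which comes from dual problems, an iteration over scales and a
rescaling argument. Exponential decay at the origin is then used to pass to the
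limit.

We build the behaviour at infinity into the equation instead. Let
$M(x)=\int_0^xh\dy$ and $F(x)=x^{\rho-1}M(x)$. One integration turns
\eqref{eq:profile} into $xh=(1-\rho)M+I[h]$, that is $F'=x^{\rho-2}I[h]$. With the
condition $F(\infty)=1$ this reads
\begin{equation}\label{eq:fix}
 F(x)=1-\int_x^{\infty}s^{\rho-2}I[h](s)\ds .
\end{equation}
Put $\sigma:=\rho-\gamma>0$. In Section~\ref{S.fix} we truncate the right-hand side
of \eqref{eq:fix} from below at $0$ and from above at $Ax^{\sigma}$. The upper
barrier compensates for the singularity of $K$, so the truncated problem can be
solved with the following theorem.

\begin{theorem}[Schauder, see {\cite[Theorem~11.1]{GT01}}]\label{T.schauder}
A continuous map from a non-empty compact convex subset of a Banach space into itself
has a fixed point.
\end{theorem}

In Section~\ref{S.remove} we show that neither truncation changes anything at the
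fixed point if $A$ is large. The reason is that collisions of clusters of comparable
size already give $x^{\rho-2}I[h]\ge c\,x^{-1-\sigma}F^2$.

Several ingredients have appeared before as estimates for solutions already known to
exist. Restricting the flux to a neighbourhood of the diagonal, in order to get
averaged bounds of order $x^{1-\gamma}$, is due to Niethammer and Vel\'azquez
\cite{NV11b}. The monotonicity of $F$ appears in \cite{NV11a}. Throm \cite{Thr17}
combined the argument of \cite{NV11b} with the weight $x^{\rho-2}$ and a bound like
\eqref{eq:inner} below to determine the tail of a given profile. Truncation at a
barrier is a standard device from the method of sub- and supersolutions. The
contribution of this note is to turn these estimates into an existence proof.

\section{Solving the truncated equation}\label{S.fix}

Throughout this section $A>0$ is arbitrary but fixed. Constants $C$ may depend on
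$K$, $a$, $b$, $\rho$ and $A$.

\begin{definition}
Let $\Y$ be the set of non-decreasing, right-continuous functions $F$ on
$(0,\infty)$ with
\[
 0\le F(x)\le\min\{1,Ax^{\sigma}\}\qquad\text{for all }x>0 .
\]
For $F\in\Y$ let $h_F$ be the non-negative measure on $(0,\infty)$ with
$h_F((0,x])=x^{1-\rho}F(x)$, and set
\[
 J_F(x):=\int_x^{\infty}s^{\rho-2}I[h_F](s)\ds,\qquad
 \T[F](x):=\min\bigl\{(1-J_F(x))_+,\,Ax^{\sigma}\bigr\}.
\]
\end{definition}

We regard $\Y$ as a subset of the Banach space $X=L^1((0,\infty),\ee^{-x}\dd x)$. It
is non-empty and convex. It is compact by Helly's selection theorem and dominated
convergence.

\begin{proposition}\label{P.fix}
There is $F\in\Y$ with $\T[F]=F$.
\end{proposition}

\subsection{A moment estimate}

Let $v(y):=y^{b-1}+y^{\rho-a-1}$.

\begin{lemma}\label{L.moment}
The measures $v\,h_F$, $F\in\Y$, have uniformly bounded total mass. Their mass
outside $[1/N,N]$ tends to $0$ as $N\to\infty$, uniformly in $F$.
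\end{lemma}

\begin{proof}
By the definition of $\Y$ we have $h_F((0,x])\le\min\{x^{1-\rho},Ax^{1-\gamma}\}$.
The two exponents $p=b$ and $p=\rho-a$ both satisfy $\gamma<p<\rho<1$. For either of
them,
\[
 \int_{(r,2r]}y^{p-1}h_F(\dd y)\le r^{p-1}h_F((0,2r])
 \le C\min\bigl\{r^{p-\rho},\,r^{p-\gamma}\bigr\}.
\]
The right-hand side does not depend on $F$ and is summable over $r=2^j$,
$j\in\mathbb{Z}$. Both claims follow.
\end{proof}

\subsection{Continuity of the map and existence of a fixed point}

\begin{lemma}\label{L.cont}
For every $x>0$ the map $F\mapsto J_F(x)$ is finite and continuous on $\Y$.
\end{lemma}

\begin{proof}
By Tonelli's theorem,
\[
 J_F(x)=\iint\Phi_x(y,z)\,h_F(\dd y)\,h_F(\dd z),\qquad
 \Phi_x(y,z):=\frac{K(y,z)}{z}\int_y^{y+z}s^{\rho-2}\chi_{(x,\infty)}(s)\ds ,
\]
and $\Phi_x$ is continuous on $(0,\infty)^2$. The integral $\int_y^{y+z}s^{\rho-2}\ds$
is at most $y^{\rho-1}/(1-\rho)$. If $z\le y$ it is also at most
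$zy^{\rho-2}\le z^{\rho}/y$. Hence
\begin{equation}\label{eq:inner}
 \int_y^{y+z}s^{\rho-2}\ds\le\frac{\min\{y^{\rho},z^{\rho}\}}{(1-\rho)\,y}.
\end{equation}
Together with \eqref{eq:upper} this gives
\[
 0\le\Phi_x(y,z)\le\frac{C_2}{1-\rho}\bigl(y^{\rho-a-1}z^{b-1}+y^{b-1}z^{\rho-a-1}\bigr)
 \le C\,v(y)v(z).
\]
Thus $J_F(x)$ is the integral of the bounded continuous function
$\Phi_x(y,z)/(v(y)v(z))$ against $\mu_F\otimes\mu_F$, where $\mu_F:=v\,h_F$. It is
finite by Lemma~\ref{L.moment}.

Now let $F_n\to F$ in $\Y$. Since $h_F$ is the distributional derivative of
$y^{1-\rho}F(y)$ and $v$ is smooth, $\mu_{F_n}\to\mu_F$ as distributions on
$(0,\infty)$. Hence $\mu_{F_n}\otimes\mu_{F_n}\to\mu_F\otimes\mu_F$ when tested with
products $\varphi(y)\psi(z)$, where $\varphi,\psi\in C_c^{\infty}((0,\infty))$.
Linear combinations of such products are uniformly dense in $C_c((0,\infty)^2)$, and
by Lemma~\ref{L.moment} the product measures are bounded and tight. So the
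convergence holds against every bounded continuous function, and
$J_{F_n}(x)\to J_F(x)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P.fix}]
For $F\in\Y$ the function $J_F$ is non-negative, non-increasing and, being finite,
continuous. Therefore $\T[F]\in\Y$. If $F_n\to F$ in $\Y$, then $\T[F_n]\to\T[F]$
pointwise by Lemma~\ref{L.cont}, and hence in $X$ by dominated convergence.
Theorem~\ref{T.schauder} gives a fixed point. The identity $\T[F]=F$ holds at every
point, because both sides are right-continuous.
\end{proof}

\section{Removing the truncation}\label{S.remove}

\subsection{A lower bound on the flux}

\begin{lemma}\label{L.flux}
There is $c_*>0$, depending only on $K$ and $\rho$ and not on $A$, such that
\[
 x^{\rho-2}I[h_F](x)\ge c_*\,x^{-1-\sigma}F(x)^2\qquad\text{for all }F\in\Y,\ x>0 .
\]
\end{lemma}

\begin{proof}
Since $K$ is continuous and $K(1,1)>0$, there are $\theta\in[\frac12,1)$ and
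$\kappa>0$ with $K\ge\kappa$ on $[\theta,1]^2$. If $y,z\in(\theta x,x]$, then
$y\le x<y+z$, and $K(y,z)/z\ge\kappa x^{\gamma-1}$ by \eqref{eq:hom}. Hence
\[
 I[h_F](x)\ge\kappa x^{\gamma-1}\,h_F((\theta x,x])^2 .
\]
As $F$ is non-decreasing,
\[
 h_F((\theta x,x])=x^{1-\rho}F(x)-(\theta x)^{1-\rho}F(\theta x)
 \ge(1-\theta^{1-\rho})\,x^{1-\rho}F(x).
\]
The lemma follows with $c_*=\kappa(1-\theta^{1-\rho})^2$.
\end{proof}

\subsection{Recovering the untruncated equation}

From now on $A:=\sigma/c_*$, and $F$ is a fixed point given by
Proposition~\ref{P.fix}. Put $G:=1-J_F$, so that $F=\min\{G_+,Ax^{\sigma}\}$. Since
$J_F$ is finite, $G$ is locally absolutely continuous and non-decreasing on
$(0,\infty)$, with
\begin{equation}\label{eq:G}
 G'=x^{\rho-2}I[h_F]\quad\text{a.e.},\qquad G\le1,\qquad\lim_{x\to\infty}G(x)=1 .
\end{equation}

\begin{lemma}\label{L.inactive}
We have $0\le G(x)\le Ax^{\sigma}$ for all $x>0$. Consequently $F=G$.
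\end{lemma}

\begin{proof}
Suppose that $G(x_0)>Ax_0^{\sigma}$. Since $G\le1$, there is a first point $x_1>x_0$
with $G(x_1)=Ax_1^{\sigma}$. On $[x_0,x_1]$ we have $F(x)=Ax^{\sigma}$, so
Lemma~\ref{L.flux} and the choice of $A$ give
\[
 G'(x)\ge c_*A^2x^{\sigma-1}=(Ax^{\sigma})'\qquad\text{for a.e.\ }x\in(x_0,x_1).
\]
Thus $G-Ax^{\sigma}$ is non-decreasing on $[x_0,x_1]$. This is impossible, since it
is positive at $x_0$ and zero at $x_1$.

Suppose next that $G(x_0)<0$. By \eqref{eq:G} there is $x_1>x_0$ with $G(x_1)=0$.
Then $F(x_1)=0$, so $h_F$ has no mass in $(0,x_1]$, and $I[h_F]$ vanishes on that
interval. By \eqref{eq:G} we get $G(x_0)=G(x_1)=0$, a contradiction.
\end{proof}

\subsection{Existence of self-similar solutions}

\begin{proof}[Proof of Theorem~\ref{T.main}]
By Lemma~\ref{L.inactive}, the non-decreasing function $M(x):=x^{1-\rho}F(x)$ is
locally absolutely continuous on $(0,\infty)$, and $M(0+)=0$. So $h_F$ has the
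density $h:=M'\in L^1_{\mathrm{loc}}([0,\infty))$. The function
$R^{\rho-1}\int_0^Rh\dx=F(R)=G(R)$ is non-decreasing and tends to $1$ by
\eqref{eq:G}. Differentiating $M$ and using \eqref{eq:G} once more, we obtain
\begin{equation}\label{eq:integrated}
 xh(x)=(1-\rho)M(x)+I[h](x)\qquad\text{for a.e.\ }x>0 .
\end{equation}
In particular $0\le I[h]\le xh$, so $I[h]\in L^1_{\mathrm{loc}}([0,\infty))$. Let
$\varphi\in C_c^{\infty}([0,\infty))$. Multiply \eqref{eq:integrated} by $\varphi'$
and integrate. Since $\int_0^{\infty}\varphi'M\dx=-\int_0^{\infty}\varphi h\dx$, the
result is \eqref{eq:weak}.
\end{proof}

\appendix

\section{Continuity and pointwise decay}

The following properties are not part of Theorem~\ref{T.main}, and no novelty is
claimed for them. The first step of the proof follows the argument for decay at the
origin in \cite{NTV16}. For the other two steps compare \cite{NV13,Thr17}.

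\begin{proposition}
Assume in addition \eqref{eq:lower}. Then the solution $h$ constructed above has a
representative that is continuous on $(0,\infty)$ and satisfies
$x^{\rho}h(x)\to1-\rho$ as $x\to\infty$.
\end{proposition}

\begin{proof}
\emph{Step 1: moments.} For $x\le1$, keeping only $z>1$ in the flux gives
\[
 I[h](x)\ge C_1x^{-a}M(x)\int_1^{\infty}z^{b-1}h(z)\dz .
\]
The last integral is positive because $M$ is unbounded. Hence $F'\ge c\,x^{-1-a}F$
a.e.\ on $(0,1)$ for some $c>0$, and so $F(x)\le C\exp(-\frac{c}{a}x^{-a})$ there.
Summing over dyadic intervals as in Lemma~\ref{L.moment}, we get
\begin{equation}\label{eq:moments}
 \int_0^{\infty}x^{p-1}h(x)\dx<\infty\qquad\text{for all }p<\rho .
\end{equation}

\emph{Step 2: continuity.} By \eqref{eq:upper} and \eqref{eq:moments}, the function
$K(y,z)h(y)h(z)/(yz)$ is integrable on $(0,\infty)^2$. The flux $I[h](x)$ is its
integral against $y\,\chi_{\{y\le x<y+z\}}$. So $I[h](x)\le Cx$, and $I[h]$ is
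continuous by dominated convergence. By \eqref{eq:integrated}, $h$ has a continuous
representative, and this representative is bounded on $[1,\infty)$.

\emph{Step 3: the tail.} Write $b_+=\max\{b,0\}$, fix $q\in(b_+,\rho)$, and put
$\tau=q-b_+>0$ and $w(y)=1+y^{-a-|b|}$. Assume that $h(x)\le Cx^{-s}$ on $[1,\infty)$
for some $s\in[0,\rho]$. For $x\ge2$, $y\le x$ and $z>0$ we have
\[
 K(y,z)\le Cw(y)w(z)\max\{x,z\}^{b_+},\qquad
 \int_{(x-z)_+}^{x}wh\dy\le Cx^{-s}\min\{x,z\}.
\]
The second bound follows from the assumption on $h$ if $z\le x/2$. If $z>x/2$ it
follows from $\int_0^xwh\dy\le Cx^{1-\rho}$, which holds by \eqref{eq:moments} and
$M(x)\le x^{1-\rho}$. Since $\max\{x,z\}^{b_+}\min\{x,z\}\le x^{1-\tau}z^{q}$, we
conclude with \eqref{eq:moments} that
\[
 I[h](x)\le Cx^{1-s-\tau}\int_0^{\infty}w(z)z^{q-1}h(z)\dz\le Cx^{1-s-\tau}
 \qquad\text{for }x\ge2 .
\]
By \eqref{eq:integrated}, the assumed bound then holds with $\min\{\rho,s+\tau\}$ in
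place of $s$. Step~2 provides $s=0$, so finitely many repetitions lead to $s=\rho$.
Then $x^{\rho-1}I[h](x)\le Cx^{-\tau}$ for $x\ge 2$, and
\[
 x^{\rho}h(x)=(1-\rho)F(x)+x^{\rho-1}I[h](x)\longrightarrow1-\rho .\qedhere
\]
\end{proof}

\end{document}
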